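\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{On the Erd\H{o}s--Hajnal problem for high-dimensional tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every $d$-dimensional tournament on $n$ vertices has an acyclic subtournament on $\Omega(\log^{1/d}n)$ vertices, and this is tight. Linial and Morgenstern asked for high-dimensional analogs of the Erd\H{o}s--Hajnal conjecture. We determine, for every $d\ge2$, whether forbidding a fixed subtournament $F$ must raise the exponent $1/d$. For $d=2$ it must: for every $F$ there is a $\gamma>0$ such that every large $F$-free tournament has an acyclic subtournament on $(\log n)^{1/2+\gamma}$ vertices. The conclusion cannot in general be improved beyond $O(\log n)$. For $d\ge3$ the exponent need not change, and for $d\ge 6$ this remains so even if we forbid the smallest cycle. We also deduce that $3$-uniform hypergraphs with no clique of a given size contain polynomially sparse sets of $(\log n)^{1/2+\gamma}$ vertices.
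\end{abstract}

\section{Introduction}

A tournament on $n$ vertices contains a transitive subtournament on $\log n$ vertices, and random tournaments show that this is the right order of magnitude~\cite{er:moser}. (Logarithms are to base $2$.) Much larger transitive subtournaments appear once a fixed tournament is forbidden. The Erd\H{o}s--Hajnal conjecture~\cite{er:haj2}, in the form given to it by Alon, Pach and Solymosi~\cite{aps}, asserts that their size is then a power of $n$.

A tournament orients the edges of a simplex, and one may orient its $d$-dimensional faces instead. Leader and Tan~\cite{leader} introduced these objects. Their acyclic subtournaments were first studied by Linial and Morgenstern~\cite{lm}, who proposed at the end of their paper to look for analogs of the Erd\H{o}s--Hajnal conjecture in this setting. That problem is our subject. The answer turns out to depend on the dimension.

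We first fix the terminology. A {\em $d$-tournament} $T$ on a set $V$ assigns a sign $\epsilon(v_0,\ldots,v_d)\in\{-1,1\}$ to every sequence of $d+1$ distinct vertices, in such a way that exchanging two vertices reverses the sign. Thus every {\em face}, i.e., every set of $d+1$ vertices, is oriented. A {\em cycle} is a nonempty set of faces whose oriented boundaries have a vanishing linear combination with positive real coefficients. We call $T$ {\em acyclic} if it has no cycle, and we write $\alpha(T)$ for the largest number of vertices in an acyclic subtournament of $T$. A {\em copy} of a $d$-tournament $F$ in $T$ is an injection of the vertices that preserves all signs, and $T$ is {\em $F$-free} if there is no such copy. When $V$ is linearly ordered, a face is {\em negative} if its increasing sequence has sign $-1$.

\begin{example}\label{ex:cycle}
Let $v_0<\cdots<v_{d+1}$, and let $\sigma_i$ be the face that omits $v_i$. These $d+2$ faces form a cycle exactly when the negative ones are all the $\sigma_i$ with $i$ even, or all the $\sigma_i$ with $i$ odd. This is the smallest cyclic $d$-tournament, the {\em $(d+2)$-cycle}.
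\end{example}

Our point of departure is the following result.

\begin{thm}[Linial and Morgenstern~\cite{lm}]\label{thm:lm}
Every $d$-tournament $T$ on $n$ vertices has $\alpha(T)=\Omega(\log^{1/d}n)$, and random $d$-tournaments have $\alpha(T)=O(\log^{1/d}n)$. There are at most $k^{\binom kd}$ acyclic $d$-tournaments on $k$ labeled vertices.
\end{thm}

For $d\ge2$, forbidding a subtournament does not in general push $\alpha(T)$ beyond a power of $\log n$, as we shall see. The appropriate question is therefore whether the exponent $1/d$ must increase.

In Section~\ref{sec:two} we prove our main result (Theorem~\ref{thm:main}), which says that in dimension two it does, whatever the forbidden tournament may be. In Section~\ref{sec:upper} we show (Theorem~\ref{thm:upper}) that two is the last dimension in which this happens. For $d\ge3$ there are $F$-free $d$-tournaments that beat the general bound by at most a $(d-1)$-fold iterated logarithm. For $d\ge6$ the exponent stays at $1/d$ even for tournaments with no $(d+2)$-cycle. In dimension one, by contrast, a tournament with no $3$-cycle is itself acyclic. Section~\ref{sec:final} lists what remains open. Nothing here depends on, or bears on, the case $d=1$.

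\subsection{Hypergraphs with a forbidden subgraph}

The closest earlier work is due to Conlon, Fox and Sudakov~\cite{cfs:eh}. They proved that a $3$-uniform hypergraph with no induced copy of $H$ contains a complete or empty {\em tripartite} subgraph with parts of order $(\log n)^{1/2+\gamma}$, where $\gamma=\gamma(H)>0$. They also used the stepping-up lemma to show that the Erd\H{o}s--Hajnal phenomenon for cliques and independent sets fails in uniformity four and above. Our negative results follow this second idea. Our positive result needs a different argument, since a tripartite structure says nothing about the triples with two vertices in one part, whereas acyclicity involves every triple.

The proof uses several known tools, all of which we derive in the form needed. These are the vertex selection of Erd\H{o}s and Rado~\cite{er:rado}, counting in the style of dependent random choice~\cite{drc}, restricting a set until it is well spread~\cite{gpw}, and conditioning on random coordinates to remove correlations~\cite{montanari,rt}.

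\section{Large acyclic subtournaments in dimension two}\label{sec:two}

\begin{thm}\label{thm:main}
Let $F$ be a $2$-tournament on $s\ge3$ vertices, and let $\gamma=\frac12(4s^3)^{-s}$. If $n$ is large enough, then every $F$-free $2$-tournament $T$ on $n$ vertices satisfies
\[
\alpha(T)\ge(\log n)^{1/2+\gamma}.
\]
\end{thm}

Let the vertex set of $F$ be $\{1,\ldots,s\}$ and let $\epsilon_F$ be its sign function. A sequence $(u_1,\ldots,u_r)$ of distinct vertices of $T$ is a {\em prefix} if $\epsilon(u_i,u_j,u_l)=\epsilon_F(i,j,l)$ for all $i<j<l\le r$. A prefix of length $s$ is a copy of $F$.

Let $Z$ be a nonempty set of vertices. A pair $uv$ outside $Z$ is {\em fixed on $Z$} if $\epsilon(u,v,z)$ is the same for all $z\in Z$, and it is {\em live on $Z$} otherwise. A sequence is live on $Z$ if all its pairs are. When $Z$ shrinks, fixed pairs stay fixed.

The usual way to find an acyclic subtournament is to pick vertices one at a time from a reservoir, which is halved for each new pair in order to fix that pair. This stops at about $\sqrt{\log n}$ vertices. We pick the vertices in large groups instead, and each group is allowed to conflict with a few of the earlier vertices. If this process runs to its end, we obtain a large acyclic subtournament. If it gets stuck, we show that the vertices already picked carry many live prefixes, and we start again inside a much smaller set. Every restart makes the prefixes one vertex longer. The following notion records our progress. In it, $k$ is the size of the acyclic subtournament that we seek.

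\begin{defn}
A {\em $(b,Q)$-scaffold} is a pair $(W,U)$ of disjoint sets of vertices with
\[
|W|\le Qk,\qquad \log|U|=200k^2/Q^s,
\]
which has the following property. For every $Z\subseteq U$ with $|Z|\ge k$, all but at most $k$ of the vertices $x\in U\setminus Z$ have at least $k^b/Q$ sequences $K\in W^b$ for which $(K,x)$ is a prefix that is live on $Z$.
\end{defn}

\begin{prop}\label{prop:step}
Let $0\le b\le s-2$, let $Q$ be an integer that is large enough in terms of $s$, and put $Q'=Q^{4s^3}$. Let $k$ be a multiple of $(Q')^{4s}$. If $\alpha(T)<k$ and $T$ has a $(b,Q)$-scaffold, then $T$ has a $(b+1,Q')$-scaffold.
\end{prop}

We postpone the proof of the proposition and first see how it gives the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\ell=(4s^3)^s$, and let $q$ be the largest integer with $q^{2\ell-2}\le\log n$. Set $k=q^\ell$ and $Q_b=q^{(4s^3)^b}$. Since $s\ge3$ and $n$ is large, $200k^2/q^s\le\log n$. We may therefore choose a set $U$ with $\log|U|=200k^2/Q_0^s$. A single vertex is a live prefix, so $(\emptyset,U)$ is a $(0,Q_0)$-scaffold.

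If $\alpha(T)<k$, then $s-1$ applications of Proposition~\ref{prop:step} yield an $(s-1,Q_{s-1})$-scaffold. Its second set has more than $2k$ vertices. Taking for $Z$ any $k$ of them, we get a prefix of length $s$, which is impossible. Hence, for large $n$,
\[
\alpha(T)\ge k\ge 2^{-\ell}(\log n)^{\ell/(2\ell-2)}\ge(\log n)^{1/2+1/(2\ell)}.\qedhere
\]
\end{proof}

The proof of Proposition~\ref{prop:step} rests on three lemmas. They tell us how groups combine into an acyclic subtournament, how to find a new group, and how to extend prefixes.

\subsection{Acyclicity by repeated splitting}

\begin{defn}
Let $N$, $Y$ and $Z$ be disjoint sets of vertices, where $Y$ is ordered as $x_1,\ldots,x_m$. The triple $(N,Y,Z)$ is {\em tame} if the following hold.
\begin{enumerate}
\item[(a)] For each $y\in N$, the sign $\epsilon(y,x,z)$ is the same for all $x\in Y$ and $z\in Z$.
\item[(b)] For each $i$, the sign $\epsilon(z,x_i,x_j)$ is the same for all $z\in Z$ and $j>i$.
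\item[(c)] For each $i$ and each $y\in N\cup\{x_1,\ldots,x_{i-1}\}$, the sign $\epsilon(y,x_i,x_j)$ is the same for all $j>i$.
\end{enumerate}
\end{defn}

Tameness is preserved when any of the three sets is replaced by a subset. Note also that by (a) every pair in $N\times Y$ is fixed on $Z$.

\begin{lem}\label{lem:acyclic}
Let $C_1,\ldots,C_t$ be disjoint ordered sets such that
\[
(C_1\cup\cdots\cup C_{i-1},\;C_i,\;C_{i+1}\cup\cdots\cup C_t)
\]
is tame for every $i$. Then $C=C_1\cup\cdots\cup C_t$ spans an acyclic subtournament.
\end{lem}

\begin{proof}
We may assume that no $C_i$ is empty. Start with the partition of $C$ that has one block, and refine it as follows. For $i=1,\ldots,t$ in turn, split $C_i$ off from $C_{i+1}\cup\cdots\cup C_t$ (if $i<t$), and then split the vertices of $C_i$ off from the rest of $C_i$, one at a time and in order. Each step divides one block into two parts $P_0,P_1$. For every other block $P$, the sign $\epsilon(p,p_0,p_1)$ takes a single value $\epsilon_P$ on $P\times P_0\times P_1$. For the steps of the first kind this is (a), and for the others it is (b) and (c).

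For step number $j$, define an antisymmetric function $w_j$ on pairs. Put $w_j(p,p_0)=-w_j(p_0,p)=\epsilon_P$ whenever $p_0\in P_0$ and $p$ lies in a block $P$ other than $P_0,P_1$, and put $w_j=0$ on all other pairs. Write
\[
\delta w(x,y,z)=w(x,y)+w(y,z)+w(z,x).
\]
Then $\delta w_j(p,p_0,p_1)=\epsilon(p,p_0,p_1)$. Moreover, $w_j$ depends only on the blocks that exist after step $j$, so $\delta w_j$ vanishes on every triple with two vertices in one of these blocks.

Let $w=\sum_j5^{-j}w_j$. Given a triple, let $j$ be the first step after which its vertices lie in three different blocks. In $\delta w$, the earlier steps contribute $0$, step $j$ contributes $5^{-j}\epsilon$, and the later steps contribute at most $\frac34 5^{-j}$ in absolute value. So $w$ has a positive sum along the boundary of every oriented face. No positive combination of these boundaries can therefore vanish.
\end{proof}

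\subsection{Finding a new group}

Let $W$ and $A$ be disjoint sets of vertices, and let $\N$ be a family of subsets of $W$. A {\em grid} is a sequence $(x_1,\ldots,x_k,z_1,\ldots,z_k)$ of distinct vertices of $A$ such that for every $i$ there is an $N\in\N$ for which all pairs $yx_i$ with $y\in N$ are fixed on $\{z_1,\ldots,z_k\}$. The next lemma turns a very small density of grids into a tame triple. The point is that the loss in the size of $A$ does not depend on $|N|$.

\begin{lem}\label{lem:group}
Let $m,k,L,\beta$ be positive integers with $4m\le k\le L$ and $2L\le\beta\le m^2$. Suppose that $|W|\le L$, that $50Lm\le\log|A|\le100Lm$, and that there are at least $2^{-3k\beta}|A|^{2k}$ grids. Then there is a tame triple $(N,Y,A')$ with
\[
N\in\N,\qquad Y\cup A'\subseteq A,\qquad |Y|=m,\qquad |A'|\ge2^{-11m^2}|A|.
\]
\end{lem}

\begin{proof}
A {\em label} is a pair $(N,w)$ with $N\in\N$ and $w\in\{-1,1\}^N$. There are at most $3^L\le2^\beta$ labels. Let $\hat A$ be the set of all $(x,N,w)$ with $x\in A$ and $(N,w)$ a label. Join $(x,N,w)\in\hat A$ to $z\in A$ if $z\ne x$ and $\epsilon(y,x,z)=w(y)$ for all $y\in N$. For a sequence $X$ on one side of this bipartite graph, let $g(X)$ be the fraction of the other side that is joined to every entry of $X$.

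The $x_i$ of a grid can be labeled so that each is joined to every $z_j$. Hence $\E\,g(X)^k\ge2^{-4k\beta}$ for a uniformly random $X\in\hat A^k$. Put $M=20L$, and let $Z\in A^M$ be uniformly random. By double counting and Jensen's inequality,
\[
\E\,g(Z)^k=\E\,g(X)^M\ge2^{-4M\beta}.
\]
It follows that at least a $2^{-4M\beta-1}$ fraction of all $Z$ have $g(Z)\ge2^{-4M\beta/k-1}$.

Fix such a $Z$. For some label $(N,w)$, the set $S$ of all $x$ for which $(x,N,w)$ is joined to every entry of $Z$ has $|S|\ge g(Z)|A|$. Since $4M\beta/k\le20Lm$, we have $\log|S|\ge30Lm-1$. Now choose $x_1,\ldots,x_m$ from $S$, one at a time. After choosing $x_i$, classify the remaining vertices $x$ of $S$ by the signs $\epsilon(y,x_i,x)$ for $y\in N\cup Z\cup\{x_1,\ldots,x_{i-1}\}$, and keep the largest class. Each step lowers $\log|S|$ by at most $L+M+m\le22L$, so all $m$ steps can be made. The resulting sequence $Y$ satisfies (c) with respect to $N$.

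Call $z\in A$ {\em good} for $(Y,N,w)$ if it is joined to $(x,N,w)$ for every $x\in Y$, and if for each $i$ the sign $\epsilon(z,x_i,x_j)$ is the same for all $j>i$. We have shown that for at least a $2^{-4M\beta-1}$ fraction of the sequences $Z\in A^M$, all entries of $Z$ are good for a common $(Y,N,w)$ that satisfies (c). There are at most $2^{100Lm^2+2L}$ choices of $(Y,N,w)$. For one of them the fraction $p$ of good vertices therefore satisfies
\[
p^M\ge2^{-4M\beta-1-100Lm^2-2L},\qquad\text{so that}\qquad p\ge2^{-4\beta-5m^2-1}.
\]
Classify its good vertices $z$ by the signs $\epsilon(z,x_i,x_m)$ for $i<m$, and let $A'$ be the largest class. Then (a) and (b) hold too, and $|A'|\ge2^{-m}p|A|\ge2^{-11m^2}|A|$.
\end{proof}

\subsection{Extending prefixes}

Let $D\ge1$. We say that $A$ is {\em $D$-spread over $W$} if the following holds. Whenever $E$ is a set of pairs in $W$ that are live on $A$, every assignment of signs to the pairs in $E$ is realized, as $\epsilon(u,v,x)$, by at most $2^{-|E|/D}|A|$ vertices $x\in A$. For a family $\K$ of sequences and a set $N$, let $\K_N$ consist of the members of $\K$ that have no entry in $N$.

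\begin{lem}\label{lem:extend}
Let $1\le r<s$, let $|W|\le L$, and let $A$ be $D$-spread over $W$. Let $\K\subseteq W^r$ be a family of prefixes that are live on $A$, and put $\eta=1/(32D^2)$. Then at least half of the vertices $x\in A$ have the following property. For every $N\subseteq W$, the number of $K\in\K_N$ for which $(K,x)$ is a prefix is at least
\begin{equation}\label{eq:extend}
\eta^{\binom r2}|\K_N|-c_rDL^{r-1/4},
\end{equation}
where $c_r\ge0$ depends only on $r$.
\end{lem}

\begin{proof}
We may assume that $r\ge2$ and that $\K$ is nonempty. If the lemma fails, then there are a set $N$ and a set $A_1\subseteq A$ with $|A_1|\ge2^{-L-1}|A|$ such that for every $x\in A_1$ the number in question is smaller than~\eqref{eq:extend}. We get a contradiction by showing that its mean over $A_1$ is at least~\eqref{eq:extend}.

Let $x$ be uniformly random in $A_1$. For $u,v\in W$ put $\xi_{uv}=\epsilon(u,v,x)$, with $\xi_{uu}=0$. The {\em star} of $u$ is the random vector $(\xi_{uv})_{v\in W}$. For a sequence $\mathbf w$ of vertices of $W$, let $p_{\mathbf w}(u,v)$ be the conditional expectation of $\xi_{uv}$ given the stars of the entries of $\mathbf w$. Let $u_1,\ldots,u_r,w_1,w_2,\ldots$ be uniformly random in $W$, independent of each other and of $x$. The function
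\[
\phi(t)=\E\,p_{w_1,\ldots,w_t}(u_1,u_2)^2
\]
is nondecreasing and takes values in $[0,1]$. Hence $\phi(t+r)-\phi(t)\le L^{-1/2}$ for some $t\le r\sqrt L$. Fix this $t$, and put $\mathbf w=(w_1,\ldots,w_t)$ and $\pi_{ij}=\epsilon_F(i,j,r+1)$.

The mean that we wish to estimate is $|W|^r$ times
\begin{equation}\label{eq:product}
\E\Big[\mathbf 1_{\K_N}(u_1,\ldots,u_r)\prod_{i<j}\frac{1+\pi_{ij}\xi_{u_iu_j}}2\Big].
\end{equation}
We replace $\xi_{u_iu_j}$ by $p_{\mathbf w}(u_i,u_j)$ in one factor after another. When we treat the factor $(i,j)$, let $\mathbf w^+$ be $\mathbf w$ together with the $u_l$ for $l\ne i,j$. Given $\mathbf w$ and $u_1,\ldots,u_r$, all the other factors lie in $[0,1]$ and are determined by the stars of $\mathbf w^+$. So we may first replace $\xi_{u_iu_j}$ by $p_{\mathbf w^+}(u_i,u_j)$ at no cost. Next,
\[
\E\big(p_{\mathbf w^+}(u_i,u_j)-p_{\mathbf w}(u_i,u_j)\big)^2=\phi(t+r-2)-\phi(t)\le L^{-1/2}.
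\]
By Cauchy--Schwarz, the replacements change~\eqref{eq:product} by at most $r^2L^{-1/4}$ in total.

It remains to show that the new factors are rarely small. Fix $\mathbf w$. Its stars partition $A_1$ into at most $2^{tL}$ classes. For a class $P$, let $E_P$ be the set of pairs that are live on $A$ and take one of the two signs on less than an $\eta$ fraction of $P$. By Markov's inequality, at least half of the vertices of $P$ give the minority sign to at most $2\eta|E_P|$ pairs of $E_P$. There are at most $2^{H(2\eta)|E_P|}\le2^{|E_P|/(2D)}$ such assignments of signs, where $H(y)\le2\sqrt y$ is the binary entropy function. Since $A$ is $D$-spread, we get $|P|/2\le2^{-|E_P|/(2D)}|A|$. For the class $P$ that contains $x$, this gives
\[
\E|E_P|\le2D\,\E\log\frac{2|A|}{|P|}\le2D(L+2+tL)=O_r(DL^{3/2}).
\]
At most $r^2|E_P|L^{r-2}$ members of $\K_N$ contain a pair of $E_P$. For every other member, each of the new factors is at least $\eta$. The mean is therefore at least
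\[
\eta^{\binom r2}|\K_N|-O_r(DL^{r-1/2})-r^2L^{r-1/4},
\]
which is at least~\eqref{eq:extend} for a suitable $c_r$.
\end{proof}

\subsection{From one scaffold to the next}

We can now prove Proposition~\ref{prop:step}. Let $(W,U)$ be a $(b,Q)$-scaffold. Put $r=b+1$ and $R=Q^s$, so that $Q'=R^{4s^2}$, and define
\[
D=R^3,\qquad m=\frac k{R^2},\qquad L=2Dm=2Rk,\qquad
\beta=\frac{200k^2}{(Q')^s},\qquad \theta=\frac{mk^b}{4Q}.
\]
Then $\log|U|=100Lm$. Since $Q$ is large and $k\ge(Q')^{4s}$, the integers $m,k,L,\beta$ satisfy $4m\le k\le L$ and $2L\le\beta\le m^2$.

A {\em state} consists of disjoint ordered $m$-sets $Y_1,\ldots,Y_t\subseteq U$ with $0\le t\le D$, a nonempty set $A\subseteq U$ disjoint from them, and sets $N_i\subseteq W\cup Y_1\cup\cdots\cup Y_{i-1}$. We require that for every $i\le t$,
\begin{enumerate}
\item[(i)] the triple $(N_i,\;Y_i,\;Y_{i+1}\cup\cdots\cup Y_t\cup A)$ is tame;
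\item[(ii)] at most $\theta$ of the prefixes in $W^b\times(Y_1\cup\cdots\cup Y_{i-1})$ that are live on $A$ have no entry in $N_i$.
\end{enumerate}
Both conditions are preserved when $A$ shrinks. Write $W'=W\cup Y_1\cup\cdots\cup Y_t$, so that $|W'|\le L$, and let $f$ be the number of pairs in $W'$ that are fixed on $A$. We choose a state that maximizes
\[
\Phi=\log|A|+20m^2t+\frac fD .
\]
The state with $t=0$ and $A=U$ has $\Phi\ge100Lm$. In every state, $20m^2t\le10Lm$ and $f/D\le Lm$. So our state has $\log|A|\ge50Lm$. Let $\K$ be the family of all prefixes in $W^b\times(Y_1\cup\cdots\cup Y_t)$ that are live on $A$.

\medskip
\noindent{\em Case 1: $t=D$.} We show that $\alpha(T)\ge k$, contrary to assumption. The groups contain $Rk$ vertices in all, so the scaffold property with $Z=A$ gives
\[
|\K|\ge(Rk-k)\frac{k^b}Q\ge\frac{Rk^{b+1}}{2Q}=2D\theta .
\]
Call $(K,x)\in\K$ {\em spoiled} if $x\in Y_j$ and, for some $i>j$, the prefix $(K,x)$ has no entry in $N_i$. By (ii), at most $D\theta$ members of $\K$ are spoiled. Hence for some $K\in W^b$, the set $C$ of all $x$ for which $(K,x)$ is an unspoiled member of $\K$ has size
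\[
|C|\ge\frac{D\theta}{(Qk)^b}=\frac{Rk}{4Q^{b+1}}\ge k .
\]
Let $x\in C\cap Y_j$ and $x'\in C\cap Y_i$ with $j<i$. The pairs in $N_i\times Y_i$ are fixed on $A$, while $(K,x')$ is live on $A$. So $K$ has no entry in $N_i$. As $(K,x)$ is unspoiled, it follows that $x\in N_i$. Together with (i), this shows that the nonempty sets among the $C\cap Y_i$ satisfy the hypothesis of Lemma~\ref{lem:acyclic}. Thus $C$ is acyclic.

\medskip
\noindent{\em Case 2: $t<D$.} We find a set $U'\subseteq A$ such that $(W',U')$ is an $(r,Q')$-scaffold. Let
\[
\N=\{N\subseteq W':|\K_N|\le\theta\}.
\]
The maximality of $\Phi$ has two consequences.

First, $A$ contains fewer than $2^{-3k\beta}|A|^{2k}$ grids for $\N$. Otherwise Lemma~\ref{lem:group} provides a tame triple $(N,Y,A')$ with $N\in\N$. Taking $Y_{t+1}=Y$ and $N_{t+1}=N$, and replacing $A$ by $A'$, gives a state whose $\Phi$ is larger by at least $9m^2$.

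Second, $A$ is $D$-spread over $W'$. Indeed, suppose that more than $2^{-|E|/D}|A|$ vertices realize the same signs on a set $E$ of live pairs. Replacing $A$ by the set of these vertices raises $f$ by at least $|E|$, and so it raises $\Phi$.

Put $\kappa=6D\beta$. Call a sequence of $k$ distinct vertices of $A$ {\em bad} if at least $\kappa$ of the pairs in $W'$ that are live on $A$ are fixed on its entries. Choose $\kappa$ such pairs and the first entry, and apply spreadness to each of the other entries. This shows that the number of bad sequences is at most
\[
L^{2\kappa}\,2^{-\kappa(k-1)/D}|A|^k\le2^{-\kappa k/(2D)}|A|^k=2^{-3k\beta}|A|^k .
\]
Here we used $2\log L+1\le k/(2D)$, which holds because $D\le\sqrt k$ and $L\le k^2$.

Let $A_0$ be the set of vertices of $A$ that satisfy the conclusion of Lemma~\ref{lem:extend} for $W'$ and $\K$, so that $|A_0|\ge|A|/2$. Let $U'$ be a uniformly random subset of $A_0$ of size $2^\beta$. Any $j$ given vertices lie in $U'$ with probability at most $(2^{\beta+1}/|A|)^j$. The expected number of grids and bad sequences in $U'$ is therefore at most
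\[
2^{-3k\beta}\big(2^{2k(\beta+1)}+2^{k(\beta+1)}\big)<1 .
\]
Fix a choice of $U'$ that contains none of either.

The sets $W'$ and $U'$ have the sizes required of an $(r,Q')$-scaffold. To check the remaining property it suffices to consider sets $Z\subseteq U'$ with exactly $k$ elements, since a pair that is live on a set is live on every larger set that avoids it. For $x\in U'\setminus Z$, let $N(x)$ be the set of all $y\in W'$ for which $yx$ is fixed on $Z$. Fewer than $k$ vertices $x$ have $N(x)\in\N$, for $k$ of them would form a grid with $Z$.

Every other $x$ has $|\K_{N(x)}|>\theta$. Since $x\in A_0$, the number of $K\in\K_{N(x)}$ for which $(K,x)$ is a prefix is at least $\eta^{\binom r2}\theta-c_rDL^{r-1/4}$. For these $K$, all pairs of $(K,x)$ that contain $x$ are live on $Z$. Since $Z$ is not bad, at most $r^2\kappa L^{r-2}$ members of $\K$ contain a pair that is fixed on $Z$. So $x$ completes at least
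\begin{equation}\label{eq:final}
\eta^{\binom r2}\theta-c_rDL^{r-1/4}-r^2\kappa L^{r-2}
\end{equation}
prefixes that are live on $Z$. Now $\eta\ge R^{-7}$, $\theta\ge k^r/R^4$ and $7\binom r2+4\le\frac72s^2$. Hence the first term in~\eqref{eq:final} is at least $3k^r/Q'$. The other two terms are
\[
O_s\big(R^{s+3}k^{r-1/4}\big)\qquad\text{and}\qquad O_s\big(R^{s+3}k^r/(Q')^s\big).
\]
As $k^{1/4}\ge(Q')^s$ and $Q'=R^{4s^2}$, each of them is at most $k^r/Q'$. Thus~\eqref{eq:final} is at least $k^r/Q'$, and $(W',U')$ is a $(b+1,Q')$-scaffold.\qed

\section{Tournaments with no large acyclic subtournament}\label{sec:upper}

We write $\log^{(j)}$ for the $j$-fold iterated logarithm.

\begin{thm}\label{thm:upper}
The following hold for all large $n$.
\begin{enumerate}
\item[(i)] There is a $2$-tournament $T$ on $n$ vertices with no $4$-cycle and with $\alpha(T)=O(\log n)$.
\item[(ii)] For every $d\ge3$ there is a $d$-tournament $F$, independent of $n$, and an $F$-free $d$-tournament $T$ on $n$ vertices with
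\[
\alpha(T)=O\big(\log^{1/d}n\cdot\log^{(d-1)}n\big).
\]
\item[(iii)] For every $d\ge6$ there is a $d$-tournament $T$ on $n$ vertices with no $(d+2)$-cycle and with
\[
\alpha(T)=O\big(\log^{1/d}n\cdot\log\log n\big).
\]
\end{enumerate}
\end{thm}

In each case we orient the edges of a suitable hypergraph at random and let all other faces be positive. The first lemma says that this destroys large acyclic subtournaments. The second supplies a tournament that such a construction must avoid.

\begin{lem}\label{lem:random}
Let $H$ be a $(d+1)$-uniform hypergraph on $\{1,\ldots,n\}$ in which every $k$ vertices span more than $k\log n+\binom kd\log k$ edges. Then there is a $d$-tournament $T$ with $\alpha(T)<k$ all of whose negative faces are edges of $H$.
\end{lem}

\begin{proof}
Orient the edges of $H$ independently and uniformly, and make the other faces positive. A $k$-set that spans $e$ edges of $H$ carries a given tournament with probability at most $2^{-e}$. By Theorem~\ref{thm:lm}, it is acyclic with probability at most $k^{\binom kd}2^{-e}<n^{-k}$. The claim follows from the union bound.
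\end{proof}

\begin{lem}\label{lem:F}
For every $h>d\ge2$ there is a $d$-tournament $F$ which, under every ordering of its vertices, has $h$ vertices that span only negative faces.
\end{lem}

\begin{proof}
Let $F$ be a random $d$-tournament on $m$ vertices. Choose greedily $\Omega(m^2)$ sets of $h$ vertices, any two of which share at most one vertex. Under a fixed ordering these sets are entirely negative independently of each other, each with probability $2^{-\binom h{d+1}}$. So the probability that some ordering fails is at most $m!\,2^{-\Omega(m^2)}$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For (i) we use a variant of a construction of Erd\H{o}s and Hajnal~\cite{er:haj1}. Let $G$ be a uniformly random graph on $\{1,\ldots,n\}$. Let $H$ consist of the triples $x<y<z$ with $xy,yz\in G$ and $xz\notin G$. A given $k$-set spans $\frac18\binom k3$ edges of $H$ on average, and each pair affects at most $k$ of its triples. By Azuma's inequality, it spans fewer than $\frac1{16}\binom k3$ edges with probability $2^{-\Omega(k^2)}$. So for $k=\lceil C\log n\rceil$ with $C$ large, some choice of $G$ meets the hypothesis of Lemma~\ref{lem:random}.

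Let $v_0<v_1<v_2<v_3$. The triples $v_1v_2v_3$ and $v_0v_1v_3$ cannot both be in $H$, since they disagree on whether $v_1v_3\in G$. Likewise $v_0v_2v_3$ and $v_0v_1v_2$ disagree on $v_0v_2$. By Example~\ref{ex:cycle}, the resulting tournament has no $4$-cycle.

For (ii) and (iii) we quote two theorems of Mubayi and Suk, which refine the stepping-up constructions of Erd\H{o}s and Hajnal.
\begin{itemize}
\item For $r\ge4$ there are $r$-uniform hypergraphs on $n$ vertices with no clique on $r+3$ vertices and with independence number $O(\log^{(r-2)}n)$~\cite{ms:off}.
\item For $r\ge6$ there are $r$-uniform hypergraphs on $n$ vertices in which every $r+1$ vertices span at most three edges, and whose independence number is $O(\log\log n)$~\cite{ms:eh}.
\end{itemize}
Let $H$ be one of these hypergraphs, with $r=d+1$, and let $t$ be one more than its independence number. Suppose that $k\ge2t$ vertices span $e$ edges. Keep each of them with probability $2t/k$, and then delete a vertex from every surviving edge. What is left is independent, so $2t-e(2t/k)^{d+1}<t$, that is,
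\[
e>\frac{k^{d+1}}{2^{d+1}t^d}.
\]
For $k=\lceil4t\log^{1/d}n\rceil$ this gives $e>2k\log n$. Also $\binom kd\log k\le k\log n$ for large $n$, because $t=O(\log\log n)$. Lemma~\ref{lem:random} now yields a tournament $T$ with $\alpha(T)<k$.

For the first hypergraph, no $d+4$ vertices of $T$ span only negative faces. So $T$ has no copy of the tournament $F$ that Lemma~\ref{lem:F} gives for $h=d+4$, which proves (ii). For the second hypergraph, every $d+2$ vertices of $T$ span at most three negative faces. By Example~\ref{ex:cycle} a $(d+2)$-cycle has at least $\lfloor(d+2)/2\rfloor$ negative faces, and this is at least $4$ when $d\ge6$. This proves (iii).
\end{proof}

\subsection{An application to Ramsey theory}

A $3$-uniform hypergraph on $n$ vertices with no clique of size $h\ge4$ has an independent set of size $(\log n)^{1/(h-2)-o(1)}$~\cite{cfs:ramsey}. It also has a set of $c\sqrt{\log n}$ vertices with edge density at most $\varepsilon$, where $c=c(h,\varepsilon)>0$~\cite{cfs:almost}. The two lemmas above allow us to pass the exponent $1/2$, with a density that is polynomially small in the size of the set.

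\begin{cor}
For every $h\ge4$ there is a $\gamma>0$ with the following property. If $n$ is large, then every $3$-uniform hypergraph on $n$ vertices with no clique of size $h$ has a set of at least $(\log n)^{1/2+\gamma}$ vertices whose edge density is $O((\log n)^{-2\gamma})$.
\end{cor}

\begin{proof}
Take $F$ from Lemma~\ref{lem:F} with $d=2$, take $\gamma$ from Theorem~\ref{thm:main}, and let $k=\lceil(\log n)^{1/2+\gamma}\rceil$. For large $n$ we have $\binom k2\log k\le k\log n$. If every $k$-set spanned more than $2k\log n$ edges, then Lemma~\ref{lem:random} would give an $F$-free $2$-tournament $T$ with $\alpha(T)<k$. This contradicts Theorem~\ref{thm:main}. So some $k$-set has edge density $O(k^{-2}\log n)$.
\end{proof}

\section{Closing remarks and open problems}\label{sec:final}

For a $2$-tournament $F$ that contains a $4$-cycle, we now know that the best exponent of $\log n$ in Theorem~\ref{thm:main} is larger than $1/2$ and at most $1$. We have not determined it. Our $\gamma$ is very small, because each new scaffold raises $Q$ to a power. Is there a positive $\gamma$ that works for all $F$? Is the exponent always $1$?

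For $d\ge3$ we have shown that the exponent $1/d$ need not increase, but we have not proved that forbidding $F$ gains anything at all. The argument of Section~\ref{sec:two} breaks down in Case 1. There the vertices that extend a given prefix form a dense {\em set}, while in higher dimensions we would get a dense graph or hypergraph, which need not contain a large clique. Mubayi's recent theorem on blow-ups in hypergraphs~\cite{mubayi} may be relevant here. Theorem~\ref{thm:upper} suggests what the gain should be.

\begin{conj}
For every $d\ge3$ and every $d$-tournament $F$ there is a $\gamma>0$ such that every $F$-free $d$-tournament $T$ on $n$ vertices, with $n$ large, has
\[
\alpha(T)\ge\log^{1/d}n\cdot\big(\log^{(d-1)}n\big)^\gamma .
\]
\end{conj}

For $d=2$ this inequality is Theorem~\ref{thm:main}. For $d=1$, if we read $\log^{(0)}n$ as $n$, it is the Erd\H{o}s--Hajnal conjecture.

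Two further questions concern the other notions of acyclicity in~\cite{lm}. We do not know whether the subtournament in Theorem~\ref{thm:main} can be taken to be collapsible. Nor do we know whether, for $d=3,4,5$, forbidding the $(d+2)$-cycle raises the exponent $1/d$.

\end{document}
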